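# A short proof of the critical behaviour of the SOS interface with disordered pinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacoin determined the critical point and the sharp near-critical free energy of the low-temperature Solid-On-Solid (SOS) interface pinned by a disordered plane. We give a short, self-contained proof of his theorem, with a power-law error term, for all $\beta\ge 7/2$. For the upper bound, one application of Jensen's inequality removes the disorder before any geometry is used. For the lower bound, we condition on a single connected component of zeros. All the estimates on the pure model come from three Peierls arguments.

## 1. The theorem

Connectedness in $\mathbb Z^2$ always refers to nearest neighbours. A *domain* is a finite set $\Lambda\subset\mathbb Z^2$ with connected complement. The SOS measure on functions $\phi:\mathbb Z^2\to\mathbb Z$ that vanish outside $\Lambda$ is
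$$\mathbf P_\Lambda(\phi)\propto e^{-\beta H(\phi)},\qquad H(\phi)=\sum_{\text{edges }\{x,y\}}|\phi(x)-\phi(y)|.$$

Let $(\omega_x)$ be i.i.d., centred and non-constant, with finite exponential moments. Write $\mathbb E$ for their expectation. Fix $\alpha>0$ and set
$$\xi_x=\frac{e^{\alpha\omega_x}}{\mathbb E e^{\alpha\omega_x}},\qquad \eta_x=\xi_x-1,\qquad \sigma^2=\mathbb E\eta_x^2=\frac{\operatorname{Var}(e^{\alpha\omega_0})}{(\mathbb Ee^{\alpha\omega_0})^2}.$$
With $\Lambda_N=\{1,\dots,N\}^2$, the reduced partition function and the excess free energy are
$$Z_N^n=\mathbf E_{\Lambda_N}\Big[\prod_{x\in\Lambda_N:\ \phi(x)=n}e^h\xi_x\Big],\qquad F(h)=\lim_{N\to\infty}N^{-2}\,\mathbb E\log Z_N^n .$$
The limit exists by the usual superadditivity argument. It does not depend on $n$, since adding $n\mathbf 1_{\Lambda_N}$ to $\phi$ changes $H$ by at most $4N|n|$. It is the quantity $\bar{\mathrm F}_\beta(\alpha,h)$ of [L]. The critical point is $h_c=\inf\{h:F(h)>0\}$.

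Finally, put
$$p_n=\lim_{\Lambda\uparrow\mathbb Z^2}\mathbf P_\Lambda(\phi(0)=n),\qquad \theta_1=\lim_{n\to\infty}e^{4\beta n}p_n,$$
$$g(\rho)=h\rho-\tfrac12\sigma^2\rho^2,\qquad G(h)=\max_{n\ge0}g(\theta_1e^{-4\beta n}).$$
We prove below that both limits exist and that $\theta_1>0$.

**Theorem.** *Let $\beta\ge7/2$ and $\alpha>0$. Then $h_c=0$ and, as $h\downarrow0$,*
$$F(h)=G(h)+O(h^{2.01}).$$
*Moreover $G(h)\asymp h^2$, so $F(h)\sim G(h)$.*

Our $\theta_1$ is the constant defined in the abstract of [L] and used for contact probabilities in its proofs. The display before the main theorem of [L] prints "$\ge n$" in place of "$=n$", which would multiply the constant by $(1-e^{-4\beta})^{-1}$.

### Previous work

The theorem is due to Lacoin [L, Theorem 2.6]. He proves it for large $\beta$ with an error $O(h^{2+\varepsilon})$, and remarks that $\beta\ge3.5$ suffices. Giacomin and Lacoin [GL] had obtained the analogous result for the lattice free field in dimension at least three. Choi [C] recently adapted the lower-bound method of [L] to disordered wetting. I know of no other proof of the theorem.

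The upper bound is the main difficulty in [L]. It uses fractional moments of order $h^\varepsilon$, a decomposition over coarse-grained large contours with interior functions and intensities, a second scale of good cells, a Hölder change of measure, and a universal bound from [GL]. Both bounds in [L] need spike estimates for measures with restricted contours. The sharp estimate rests on cluster expansions and on [L1, L2]. The infinite-volume measure goes back to [BW], and the spike constant to [CLMST] and [L1].

### What is new

The contribution is the proof, which uses none of those tools or results.

* **Upper bound.** Lemma 4 bounds the quenched model by a homogeneous one, in which a block with contact density $\rho$ earns $\max(g(\rho),0)$ per site. It tilts the disorder in each block by an amount that depends on $\phi$, and it uses nothing about the law of $\phi$. What remains is to show that, in the *pure* model, block densities avoid the gaps between the values $p_n$.
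* **Lower bound.** We keep the plan of [GL, L]: condition, factorise, and compute a truncated second moment. We condition, however, only on one component of the zero set. Factorisation is then immediate, no restricted contour measures arise, and one computation covers all the pieces.

The tilt is a configuration-dependent form of Morita's constrained annealing [M]. A penalty quadratic in the contact density, obtained from block averages of the disorder, appears for one-dimensional pinning in Alexander and Zygouras [AZ]. The swap in Lemma 2 is van den Berg's disagreement argument [vdB].

Apart from the existence of $F$, we take for granted only Bernstein's inequality and the elementary planar topology of percolation theory (see [Gr, Chapter 11]).

**Conventions.** Throughout, $\beta\ge7/2$. Constants $c,C>0$ depend only on $\beta$, $\alpha$ and the law of $\omega$, and may change from line to line. Unless stated otherwise, $h>0$ is small in terms of these data.

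## 2. Three Peierls estimates

We identify each edge with its dual edge. A *contour* is a simple closed dual path. At most $9^{i-1}$ contours of length $2i$ contain a given edge, and at most $i\,9^{i-1}$ surround a given site. Hence the sum of $e^{-b|\gamma|}$ over contours $\gamma$ of length at least $k$ around a site is at most
$$s_k(b)=\sum_{i\ge k/2}i\,9^{i-1}e^{-2bi}.$$
Summing these series gives
$$s_4(2)<0.01,\qquad s_4(\beta)\le19e^{-4\beta},\qquad s_6(\beta)\le246e^{-6\beta}.\tag{1}$$

If a finite set $U$ and its complement are both connected, its edge boundary $\partial U$ is a contour. The *filling* of a finite set $X$ is the complement of the infinite component of $X^c$. Each component of the filling meets $X$ and is bounded by one contour. Each edge of that contour has its inner endpoint in $X$ and its outer endpoint outside $X$.

Call an edge *rough* if $\phi$ takes different values at its endpoints. In this section $\Lambda$ is an arbitrary domain.

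**Lemma 1 (rough edges).** *For every finite set $R$ of edges,*
$$\mathbf P_\Lambda(\text{all edges of }R\text{ are rough})\le0.15^{|R|}.$$
*Also, $\mathbf P_\Lambda(\phi(x)\ne0)\le0.1$ for every $x$.*

*Proof.* On the edge dual to $\{x,y\}$ draw $|\phi(x)-\phi(y)|$ arrows, with the higher value on their left. At each dual vertex, as many arrows enter as leave. The arrows therefore split into oriented contours; fix such a splitting for each $\phi$.

The lengths of these contours add up to $H(\phi)$, and $\phi$ is the sum of the signed indicators of their interiors. These interiors lie in $\Lambda$, because $\Lambda^c$ is connected and contains no rough edge.

Let $\Gamma$ be a set of oriented contours, of total length $\|\Gamma\|$. On the event that they all occur, subtracting their signed indicators from $\phi$ is injective and lowers $H$ by $\|\Gamma\|$. So this event has probability at most $e^{-\beta\|\Gamma\|}$. In particular, $\mathbf P_\Lambda(\phi(x)\neq0)\le2s_4(\beta)\le0.1$.

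If all edges of $R$ are rough, then some set $\Gamma$ of contours meeting $R$ occurs with $\|\Gamma\|\ge|R|$. Since $\beta\ge2+\frac32$, the probability of this is at most
$$e^{-2|R|}\prod_{\substack{\gamma\text{ oriented}\\ \gamma\cap R\ne\emptyset}}\big(1+e^{-3|\gamma|/2}\big)\le\exp\Big(-2|R|+2|R|\sum_{i\ge2}9^{i-1}e^{-3i}\Big)\le e^{-1.9|R|}\le 0.15^{|R|}.\qquad\square$$

Let $Q_r(x)=\{y:\|y-x\|_\infty<r\}$.

**Lemma 2 (mixing).** *The limits $p_n=p_{-n}$ exist. Suppose that $Q_r(x)\subset\Lambda$ and that the $\sigma$-field $\mathcal F$ depends only on $\phi$ outside $Q_r(x)$. Then for every $n\in\mathbb Z$,*
$$\mathbf E_\Lambda\big|\mathbf P_\Lambda(\phi(x)=n\mid\mathcal F)-p_n\big|\le Ce^{-cr}.$$

*Proof.* Let $\Lambda'$ be another domain containing $Q_r(x)$, and take $\phi\sim\mathbf P_\Lambda$ and $\phi'\sim\mathbf P_{\Lambda'}$ independent. Let $X$ be the component of $x$, possibly empty, in $\{\phi\ne0\}\cup\{\phi'\ne0\}$.

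If $X\not\subset Q_r(x)$, its filling is bounded by a contour around $x$ of length at least $2r$. Each edge of this contour is rough for $\phi$ or for $\phi'$. By Lemma 1, this has probability at most
$$\sum_{i\ge r}i\,9^{i-1}(2\cdot0.15)^{2i}\le Ce^{-cr}.$$

On $\{X\subset Q_r(x)\}$, exchange $\phi$ and $\phi'$ on $X$. This involution preserves $X$ and $H(\phi)+H(\phi')$, so it preserves the measure. It exchanges $\phi(x)$ and $\phi'(x)$, and it changes nothing outside $Q_r(x)$. Hence, for every $\mathcal A\in\mathcal F$,
$$\big|\mathbf P_\Lambda(\mathcal A,\ \phi(x)=n)-\mathbf P_\Lambda(\mathcal A)\,\mathbf P_{\Lambda'}(\phi(x)=n)\big|\le Ce^{-cr}.$$
Taking $\mathcal A$ to be the whole space shows that $\mathbf P_\Lambda(\phi(x)=n)$ converges as $\Lambda\uparrow\mathbb Z^2$. By translation invariance and symmetry, the limit is independent of $x$ and even in $n$. Now let $\Lambda'\uparrow\mathbb Z^2$ and take the supremum over $\mathcal A$. $\square$

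Fix a set $K\supset\Lambda^c$. The *sea* $W$ is the component of $\{x\in K:\phi(x)=0\}$ that contains $\Lambda^c$. It depends only on $\phi|_K$. For each possible value $W_0$,
$$\{W=W_0\}=\{\phi=0\text{ on }W_0,\ \ \phi\ne0\text{ at every site of }K\setminus W_0\text{ adjacent to }W_0\}.\tag{2}$$
When $K=\Lambda^c$ the sea is deterministic, so the next lemma includes the unconditioned bounds.

**Lemma 3 (spikes).** *Uniformly in $\Lambda$, $K$, $W$, $x$, $A$ and $n\ge1$,*
$$\mathbf P_\Lambda(\phi\ge n\text{ on }A\mid W)\le\begin{cases}Ce^{-4.4\beta n}&\text{if }|A|=2,\\ Ce^{-12\beta n}&\text{if }|A|=49,\end{cases}\tag{3}$$
$$\mathbf P_\Lambda(\phi(x)=n\mid W)\le Ce^{-4\beta n}.\tag{4}$$
*Moreover $\theta_1$ exists, and for $n\ge0$,*
$$p_n=\theta_1e^{-4\beta n}+O(e^{-4.4\beta n}),\qquad p_n\ge\tfrac12e^{-4\beta n}.\tag{5}$$

*Proof.* Suppose $\phi\ge n\ge2$ on $A$. Let $X$ be the union of the components of $\{\phi\ge n\}$ that meet $A$, and let $U$ be its filling. Then $\phi-\mathbf 1_U$ is at least $n-1$ on $A$ and has energy $H(\phi)-|\partial U|$.

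It also has the same sea. Indeed, $W$ is infinite, connected and disjoint from $X$, so it is disjoint from $U$. A site of $U$ adjacent to $W$ lies in $X$, and so stays at height at least $1$. Thus the conditions in (2) are preserved.

For fixed $U$ the map is injective. Summing over $U$ and iterating gives
$$\mathbf P_\Lambda(\phi\ge n\text{ on }A\mid W)\le w^{\,n-1},\qquad w=\sum_Ue^{-\beta|\partial U|}.$$
The sum runs over finite sets $U\supset A$ each of whose components meets $A$ and is bounded by one contour.

If $|A|=2$, then $\partial U$ is either one contour of length at least $6$ or one contour around each point. By (1),
$$w\le s_6(\beta)+s_4(\beta)^2\le247e^{-6\beta}\le e^{-4.4\beta}.$$
If $|A|=49$, then $|\partial U|\ge4\sqrt{|U|}\ge28$, and so
$$w\le e^{-28(\beta-2)}\big(e^{49s_4(2)}-1\big)\le e^{-12\beta}.$$
This proves (3).

Next let $u_n=\mathbf P_\Lambda(\phi(x)=n\mid W)$ for $n\ge1$. If all neighbours of $x$ have height at most $n$, raising $\phi(x)$ from $n$ to $n+1$ adds exactly $4$ to $H$ and preserves $W$. Therefore
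$$|u_{n+1}-e^{-4\beta}u_n|\le\sum_{y\sim x}\mathbf P_\Lambda(\phi\ge n\text{ on }\{x,y\}\mid W)\le Ce^{-4.4\beta n}.$$
So the increments of $e^{4\beta n}u_n$ are $O(e^{-0.4\beta n})$, which gives (4). Taking $K=\Lambda^c$ and $\Lambda\uparrow\mathbb Z^2$ gives the same bound on the increments of $e^{4\beta n}p_n$, and hence the first part of (5).

Finally, by Lemma 1, $\phi$ vanishes at $x$ and its four neighbours with probability at least $1/2$. Raising $\phi(x)$ to $n$ then costs a factor $e^{-4\beta n}$. This gives the second part of (5). $\square$

### Reduction to the exact densities

Put
$$\bar\rho=2h/\sigma^2,\qquad g_+=\max(g,0),\qquad G^*=\max_{n\ge0}g(p_n)>0.$$
On $[0,\infty)$, the function $g_+$ is $h$-Lipschitz and at most $h^2/(2\sigma^2)$. It vanishes beyond $\bar\rho$.

Some value $\theta_1e^{-4\beta n}$ lies in $[e^{-4\beta}h/\sigma^2,\,h/\sigma^2]$, so $G(h)\asymp h^2$. By (5), the numbers $g_+(p_n)$ and $g_+(\theta_1e^{-4\beta n})$ both vanish unless $e^{-4\beta n}\le2\bar\rho$. In that case they differ by at most $Ch^{2.1}$. Thus
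$$G^*=G(h)+O(h^{2.1}),\tag{6}$$
and it suffices to compare $F(h)$ with $G^*$.

## 3. The upper bound

Let $L$ divide $N$, and cut $\Lambda_N$ into $L\times L$ *blocks*. Let $\rho_B$ be the fraction of sites of the block $B$ at which $\phi=0$. Write $\mathbf P=\mathbf P_{\Lambda_N}$.

**Lemma 4 (removing the disorder).** *For small $h$, uniformly in $L$ and $N$,*
$$\mathbb E\log Z_N^0\le\log\mathbf E\exp\Big(L^2\sum_Bg_+(\rho_B)\Big)+CN^2\Big(\frac hL+h^3\Big).$$

*Proof.* Let $q_B=\min(\rho_B,\bar\rho)$ and $\eta_B=\sum_{x\in B}\eta_x$. For every $\phi$ we have $q_B\eta_B\le\bar\rho\,|\eta_B|$. Hence
$$Z_N^0\le e^{\bar\rho\sum_B|\eta_B|}\,\widetilde Z,\qquad \widetilde Z=\mathbf E\prod_B\Big(e^{-q_B\eta_B}\prod_{x\in B:\ \phi(x)=0}e^h\xi_x\Big).$$
Since $\mathbb E|\eta_B|\le\sigma L$, Jensen's inequality gives
$$\mathbb E\log Z_N^0\le N^2\sigma\bar\rho/L+\log\mathbb E\widetilde Z.$$

As $\eta\ge-1$, we have $e^{-q\eta}\le1-q\eta+\frac12e^qq^2\eta^2$ for $q\ge0$. So for $0\le q\le\bar\rho$,
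$$\log\mathbb Ee^{-q\eta}\le\tfrac12\sigma^2q^2+Ch^3,\qquad\log\mathbb E[\xi e^{-q\eta}]\le-\sigma^2q+Ch^2.$$
For fixed $\phi$, the factors of $\widetilde Z$ are independent, and the one belonging to $B$ has mean at most
$$\exp\Big(L^2\big[\rho_B(h-\sigma^2q_B+Ch^2)+\tfrac12\sigma^2q_B^2+Ch^3\big]\Big).$$
If $\rho_B\le\bar\rho$, the bracket equals $g(\rho_B)+O(h^3)$. For $\rho_B\ge\bar\rho$ the bracket is decreasing in $\rho_B$, so it is at most $g(\bar\rho)+O(h^3)=O(h^3)$. $\square$

The rest of this section concerns only the pure model. Take
$$r=\lceil h^{-0.3}\rceil,\qquad L=r\lceil h^{-0.8}\rceil\asymp h^{-1.1}.$$
Call a block $B$ *bad* if $g(\rho_B)>G^*+h^{2.1}$. Let $3B$ and $5B$ be the concentric squares of sides $3L$ and $5L$. Call $B$ *inner* if $5B\subset\Lambda_N$.

**Lemma 5.** *For every set $I$ of inner blocks, $\mathbf P(\text{all blocks of }I\text{ are bad})\le e^{-cr|I|}$.*

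*Proof.* **Constant boundary conditions.** Let $V\supset3B$ be a domain, let $n\in\mathbb Z$, and let $\rho$ be the fraction of sites of $B$ at height $n$. We claim that
$$\mathbf P_V\big(g(\rho)>G^*+h^{2.1}\big)\le e^{-cr}.\tag{7}$$

Split $B$ into its $r^2$ residue classes modulo $r$. Each has $M=(L/r)^2\ge h^{-1.6}$ sites. Apply Lemma 2 to the sites of a class one at a time. It shows that the indicators $\mathbf 1_{\{\phi(x)=n\}}$ on that class are within total variation distance $CMe^{-cr}$ of i.i.d. Bernoulli$(p_n)$ variables.

The set $\{g>G^*+h^{2.1}\}$ is either empty or an interval $(a,b)\subset(0,\bar\rho)$. Since $g_+$ is $h$-Lipschitz and $g_+(p_n)\le G^*$, this interval is at distance at least $\Delta=h^{1.1}$ from $p_n$. So $\rho\in(a,b)$ forces one of two events:

* if $p_n\le a-\Delta$, some class has frequency above $a$;
* if $p_n\ge b+\Delta$, some class has frequency below $b$.

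For Bernoulli variables, the worst parameters are $a-\Delta$ and $b+\Delta$ respectively, and both are $O(h)$. Bernstein's inequality therefore bounds the probability for one class by $\exp(-cM\Delta^2/h)\le\exp(-ch^{-0.4})$. A union bound over the classes proves (7).

**Sealed blocks.** Call an inner block $B$ *sealed* if $5B\setminus3B$ contains a circuit of $\mathbb Z^2$ that surrounds $3B$ and has no rough edge. In that case let $V$ be the set of sites strictly inside the outermost such circuit. It is a domain, and $\phi$ has a constant value $k$ on the circuit.

The event that a given circuit is the outermost one depends only on $\phi$ on and outside that circuit. Given these values, $\phi-k$ on $V$ has law $\mathbf P_V$. So (7), with $n=-k$, gives
$$\mathbf P(B\text{ is sealed and bad}\mid\phi\text{ outside }5B)\le e^{-cr}.\tag{8}$$

**Many blocks.** Any set $I$ contains at least $|I|/25$ blocks whose squares $5B$ are disjoint. After changing $c$, we may therefore assume that all these squares are disjoint.

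If $B$ is not sealed, planar duality gives a dual path of rough edges crossing $5B\setminus3B$. In particular, $5B$ contains a self-avoiding dual path of $L$ rough edges. By Lemma 1, for $J\subset I$,
$$\mathbf P(\text{no block of }J\text{ is sealed})\le(CL^2\,3^L\,0.15^L)^{|J|}\le e^{-cr|J|}.$$
Whether $B$ is sealed, and whether it is bad, depend only on $\phi|_{5B}$. Sum over the set $J$ of unsealed blocks, and apply (8) successively to the blocks of $I\setminus J$. This gives the bound $(2e^{-cr})^{|I|}$, which proves the lemma. $\square$

A block that is not bad contributes at most $L^2(G^*+h^{2.1})$ to the exponent in Lemma 4. Any block contributes at most
$$t=L^2h^2/(2\sigma^2)=O(h^{-0.2})=o(r).$$
Let $\mathcal B$ be the set of bad inner blocks. By Lemma 5,
$$\mathbf Ee^{t|\mathcal B|}\le\sum_Ie^{t|I|}\,\mathbf P(I\subset\mathcal B)\le(1+e^{t-cr})^{N^2/L^2}\le2^{N^2/L^2}.$$
Only $O(N/L)$ blocks are not inner. Letting $N\to\infty$ in Lemma 4, we obtain
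$$F(h)\le G^*+h^{2.1}+L^{-2}\log2+C(h/L+h^3)\le G^*+Ch^{2.1}.\tag{9}$$

## 4. The lower bound

### Step 1. One finite box suffices

For all $h\in\mathbb R$ and all $n,N\ge1$,
$$F(h)\ge(N+1)^{-2}\,\mathbb E\log Z_N^n-C/N.\tag{10}$$

To prove this, take a domain $\Lambda$ and $T\subset\Lambda$, and write $\|\phi\|_T=\sum_{x\in T}|\phi(x)|$. Setting $\phi$ to zero on $T$ raises $H$ by at most $4\|\phi\|_T$. Since $\sum_{j\in\mathbb Z}e^{-|j|}<3$, it follows that
$$\mathbf E_\Lambda e^{-(4\beta+1)\|\phi\|_T}\le3^{|T|}\,\mathbf P_\Lambda(\phi=0\text{ on }T).$$
By (4) and symmetry, $\mathbf E_\Lambda|\phi(x)|\le C$. Jensen's inequality then gives $\mathbf P_\Lambda(\phi=0\text{ on }T)\ge e^{-C|T|}$.

Now take $\Lambda=\Lambda_{k(N+1)-1}$, and let $T$ consist of its sites with a coordinate divisible by $N+1$. Given $\phi=0$ on $T$, the field splits into $k^2$ independent copies of $\mathbf P_{\Lambda_N}$. Thus
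$$\mathbb E\log Z^n_{k(N+1)-1}\ge k^2\,\mathbb E\log Z_N^n-Ck^2N.$$
Letting $k\to\infty$ gives (10).

### Step 2. Cutting the box into pieces

Choose $n$ with $g(p_n)=G^*$. By (5), $e^{-4\beta n}\le2\bar\rho$, and in particular $n\ge1$. For this section take
$$N=\lceil h^{-3}\rceil,\qquad r=\lceil\log^2h\rceil,\qquad\ell=\lceil rh^{-0.01}\rceil,\qquad m=9\ell^2=O(h^{-0.02}\log^4h).$$
The *cells* are those squares $(\ell+r)z+\{1,\dots,\ell\}^2$, $z\in\mathbb Z^2$, that lie in $\Lambda_N$. Let $K$ be the complement of their union, and let $W$ be the corresponding sea under $\mathbf P=\mathbf P_{\Lambda_N}$. The *pieces* are the components of $\mathbb Z^2\setminus W$.

By (2), the restrictions of $\phi$ to the pieces are independent given $W$. For a piece $D$, let $S_D=\{x\in D:\phi(x)=n\}$. Jensen's inequality gives
$$\mathbb E\log Z_N^n\ge\mathbf E\sum_D\mathbb E\log Z_D,\qquad Z_D=\mathbf E\Big[\prod_{x\in S_D}e^h\xi_x\ \Big|\ W\Big].\tag{11}$$

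The pieces are small with high probability:
$$\mathbf P(\text{some piece has more than }m\text{ sites})\le h^3.\tag{12}$$
Indeed, by Lemma 1, a self-avoiding dual path of $r$ rough edges exists with probability at most $CN^2\,0.45^r\le h^3$. Suppose there is none.

A piece $D$ has connected complement, so $\partial D$ is a contour. By (2), each of its edges is rough or lies on the boundary of a cell. Boundaries of distinct cells are at distance at least $r$, so $\partial D$ cannot pass from one to another. It therefore has length at most $r$, or it stays within distance $r$ of a single cell. In both cases $|D|\le(\ell+2r)^2\le m$.

### Step 3. One piece

Let $\pi_x=\mathbf P(\phi(x)=n\mid W)$. We show that for every $W$ and every piece with $|D|\le m$,
$$\mathbb E\log Z_D\ge\sum_{x\in D}g(\pi_x)-Ch^{2.01}.\tag{13}$$

Write $S=S_D$. Lemma 3 and union bounds give
$$\pi_x\le Ch,\qquad\mathbf P(|S|\ge2\mid W)\le Cm^2h^{1.1}\le h^{1.05},\qquad\mathbf P(|S|\ge49\mid W)\le Cm^{49}h^3\le h^{2.01}.\tag{14}$$
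Discard the event $\{|S|\ge49\}$ and expand $\prod_{x\in S}(1+\eta_x)$. This gives
$$Z_D\ge Y:=\sum_{A\subset D}y_A\prod_{x\in A}\eta_x,\qquad y_A=\mathbf E\big[e^{h|S|}\mathbf 1_{\{A\subset S,\ |S|<49\}}\bigm|W\big].$$
The coefficients are non-negative and vanish for $|A|\ge49$. By (14),
$$y_\emptyset=1+h\sum_{x\in D}\pi_x+O(h^{2.01}),\qquad y_{\{x\}}\le e^{49h}\pi_x,\qquad\sum_{|A|\ge2}y_A\le Ch^{1.05}.$$
The products $\prod_{x\in A}\eta_x$ are orthogonal. Hence $\mathbb EY=y_\emptyset$ and
$$\mathbb E(Y-1)^2=(y_\emptyset-1)^2+\sum_{A\ne\emptyset}\sigma^{2|A|}y_A^2\le\sigma^2\sum_{x\in D}\pi_x^2+Ch^{2.1}.$$

For every $\omega$ we have $Y\ge\mathbf P(S=\emptyset\mid W)\ge1-Cmh$. Taylor's formula therefore gives
$$\log Y\ge(Y-1)-\tfrac12(1+Cmh)(Y-1)^2.$$
Now take expectations. The term containing $Cmh$ contributes $O(m^2h^3)$, and (13) follows.

### Step 4. Summing over the pieces

On the exceptional event in (12) we use Jensen's bound $\mathbb E\log Z_D\ge-|D|\,|\mathbb E\log\xi_0|$. There are at most $N^2$ pieces, and $\pi_x=0$ on $W$. So (11)–(13) give
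$$\mathbb E\log Z_N^n\ge\sum_{x\in\Lambda_N}\mathbf E\,g(\pi_x)-CN^2h^{2.01}.$$

If $Q_r(x)$ lies in a cell, then $W$ depends only on $\phi$ outside $Q_r(x)$. Lemma 2 gives $\mathbf E|\pi_x-p_n|\le Ce^{-cr}\le h^3$, and therefore $\mathbf E\,g(\pi_x)\ge G^*-Ch^3$.

The other sites form a fraction $O(r/\ell+\ell/N)=O(h^{0.01})$ of the box. For them, the bound $\pi_x\le Ch$ gives $g(\pi_x)\ge G^*-Ch^2$.

Hence $N^{-2}\,\mathbb E\log Z_N^n\ge G^*-Ch^{2.01}$. Since $N\ge h^{-3}$, (10) yields
$$F(h)\ge G^*-Ch^{2.01}.\tag{15}$$

## 5. Proof of the theorem

Equations (6), (9) and (15) give $F(h)=G(h)+O(h^{2.01})$, and we saw that $G(h)\asymp h^2$. In particular, $F(h)>0$ for all small $h>0$.

For $h\le0$ we have $\mathbb E\log Z_N^n\le\log\mathbb EZ_N^n\le0$, so $F(h)\le0$. Letting $n\to\infty$ and then $N\to\infty$ in (10) shows that in fact $F(h)=0$ there. Hence $h_c=0$. $\blacksquare$

The only moment assumptions used were $\mathbb E|\omega_0|<\infty$ and $\mathbb Ee^{3\alpha\omega_0}<\infty$.
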